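\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sT}{\mathsf T}
\newcommand{\bx}{\mathbf x}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
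\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The exact $L^q$ range for Chevalley maps]{The exact $L^q$ range of
pushforwards under the Chevalley map of a graded Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud, Avni, Gourevitch, Kazhdan and Sayag proved that the Chevalley map of
$\mathfrak{gl}_n$ over a local function field sends smooth compactly supported
measures to measures with $L^q$ density for all finite $q$. We treat the
Chevalley map of any $\mathbb Z/m$-graded reductive Lie algebra over a
non-Archimedean local field in which $m$ is invertible, under the standard
hypotheses on the characteristic (which always hold for $\GL_n$). For each
$1\le q\le\infty$ we give a necessary and sufficient condition, in terms of
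nilpotent orbits, for all these densities to lie in $L^q$.

For the trivial grading the densities are bounded. For products of rectangular
matrices every finite $q$ is allowed. For symmetric $n\times n$ matrices,
$n\ge3$, the range is $q<q_n$, for an explicit sequence
$q_n=10,9,7,\frac{40}7,\dots$ that decreases to $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $F$ be a non-Archimedean local field of characteristic $\ell\ge0$, and let
$m\ge1$ be invertible in $F$. Let $\bG$ be a connected reductive $F$-group with
an action of $\mu_m$, and let $\g=\bigoplus_{i\in\mathbb Z/m}\g_i$ be the
resulting grading of its Lie algebra. Let $\bH$ be an open $F$-subgroup of
$\bG^{\mu_m}$. It acts on $V:=\g_1$. We make two assumptions.
\begin{enumerate}
\item[(H1)] If $\ell>0$, then $\bG_{\bar F}$ satisfies the standard hypotheses:
$\ell$ is good, the derived group is simply connected, and the Lie algebra has a
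non-degenerate invariant bilinear form.
\item[(H2)] $F[V]^{\bH}$ is a polynomial algebra.
\end{enumerate}
Every form of $\GL_n$ satisfies (H1), in every characteristic. For connected
$\bH$, assumption (H2) is a theorem of Vinberg \cite{Vin} if $\ell=0$, and it
follows from (H1) by Levy \cite{Lev} if $\ell$ is odd. The \emph{Chevalley map}
is the quotient map
$$p:V\to\fc:=(V\git\bH)(F).$$
The case $m=1$ is the adjoint quotient, and $m=2$ is the case of symmetric pairs.

Call $x\in V$ \emph{split} if its Jordan decomposition $x=x_s+e$ is defined over
$F$. For such $x$ put $\bL=Z_{\bG}(x_s)$, $\fl=\Lie\bL$ and
$\bH_L=\bH\cap\bL$. Choose a cocharacter $\lambda$ of $\bH_L$ that is associated
to $e$ in $\bL$. (If $\ell=0$, it comes from an $\mathfrak{sl}_2$-triple.) Let
\begin{itemize}
\item $D(x)$ be the sum of the degrees of homogeneous free generators of
$F[\fl_1]^{\bH_L}$;
\item $w(x)=\sum(1-\frac i2)$, where $i$ runs, with multiplicity, over the
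weights of $\lambda$ on $\fl_1/[\fl_0,e]$.
\end{itemize}
We check in \S\ref{sec:graded} that these numbers are well defined. Set
$$d(x)=D(x)-\dim(\fl_1\cap\Lie Z(\bL)),\qquad \delta(x)=D(x)-w(x).$$
For split $x,x'$ write $x\prec x'$ if $x_s=x'_s$ and $x$ lies in the closure of
the orbit $\bH_L(F)x'$, but not in the orbit itself.

\begin{introtheorem}[\S\ref{ssec:A}]\label{thm:A}
Let $1\le q\le\infty$. The measure $p_*(\mu)$ has density in $L^q(\fc)$ for every
smooth compactly supported measure $\mu$ on $V$ if and only if the following
condition $(C_q)$ holds.
\begin{enumerate}
\item For $q<\infty$: every split $x$ with $\delta(x)>0$ satisfies
$q<d(x)/\delta(x)$.
\item For $q=\infty$: every split $x$ satisfies $\delta(x)\le0$, and there is no
pair $x\prec x'$ with $\delta(x)=\delta(x')=0$.
\end{enumerate}
\end{introtheorem}

Only finitely many ratios occur in (1). We evaluate the condition in three
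families. Each of the first two contains \cite[Theorem A]{AAGKS1}.

\begin{introtheorem}[\S\ref{ssec:B}]\label{thm:B}
$ $
\begin{enumerate}
\item If $m=1$ and $\bG$ satisfies \textup{(H1)}, then $p$ sends smooth
compactly supported measures to measures with bounded density.
\item Let $F$ and $m$ be arbitrary, and let $n_0=n_m=n$ and $n_j\ge n$ for all
$j$. The map
$$\prod_{j=1}^m\Mat_{n_j\times n_{j-1}}(F)\to F^n,\qquad
(A_1,\dots,A_m)\mapsto\det(\bx-A_m\cdots A_1)$$
sends smooth compactly supported measures to measures with density in
$\bigcap_{1\le q<\infty}L^q$.
\end{enumerate}
\end{introtheorem}

In (2) the density can be unbounded, as the map $(a,b)\mapsto ab$ shows. In the
third family, large finite $q$ fail as well. Let $\sigma_n$ be the sum of the
first $n$ terms of the sequence $0,1,1,2,2,2,3,3,3,3,\dots$.

\begin{introtheorem}[\S\ref{ssec:C}]\label{thm:C}
Let $F$ have odd residue characteristic, let $n\ge3$, and let $p$ be the
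characteristic polynomial map on symmetric $n\times n$ matrices over $F$. Then
$p_*(\mu)$ has density in $L^q$ for all smooth compactly supported $\mu$ if and
only if
$$q<q_n:=\frac{(n-1)(n+2)}{\binom n2-\sigma_n}.$$
The sequence $q_n$ decreases to $2$.
\end{introtheorem}

\subsection{Background}
For $m=1$ and $\ell=0$, boundedness is essentially Harish-Chandra's estimate of
orbital integrals \cite[Theorem 13]{HC}. It also follows from the theorem of
Aizenbud and Avni on maps whose fibers have rational singularities \cite{AA}.

For $\mathfrak{gl}_n$ and $\ell>0$, Aizenbud, Gourevitch, Kazhdan and Sayag
proved boundedness when $\ell>n/2$ and conjectured it in general
\cite[Theorem E and \S1.3.1]{AGKS}. Together with Avni they obtained all finite
$q$, first for $\mathfrak{gl}_n$ in any characteristic \cite{AAGKS1} and then for
unitary Lie algebras in odd characteristic \cite{AAGKS2}. They propose in
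\cite[\S1.4]{AAGKS2} to reach other groups by a reduction to type $A$. Our proof
includes such a reduction, but it does not use the results of these papers.

The integrability exponent of pushforwards under general analytic maps is studied
in \cite{GHS}. We know of no earlier determination of it for graded Lie algebras
in general, even when $\ell=0$. For symmetric pairs, the number $2w(x)$ occurs in
Sekiguchi's work on invariant hyperfunctions \cite{Sek}.

\subsection{Idea of the proof}
The outline is Harish-Chandra's: descend to Levi subgroups, and use homogeneity
on slices to nilpotent orbits. As explained in \cite[\S1.5]{AGKS}, this meets two
obstacles when $\ell>0$. The center of $\g$ need not be a direct summand, and the
Jordan decomposition need not be rational. Steps 2 and 3 remove these obstacles
with no loss in the exponent.

\textbf{Step 1: Descent.} By Luna's theorem, $p$ looks near $x$ like the
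Chevalley map of $Z_{\bG}(x_s)$. This handles the points where $x_s$ is not
central.

\textbf{Step 2: Nilpotent elements.} A nilpotent $e$ has a neighborhood whose
pushforward $\nu$ satisfies an exact equation $\nu=\beta+\sT\nu$. Here $\beta$
comes from less singular points. The operator $\sT$ shrinks a measure and adds up
disjoint central translates of the result. It multiplies $L^q$ norms by
$|\varpi|^{2(d(e)/q-\delta(e))}$, where $\varpi$ is a uniformizer. This gives both
directions of the criterion.

\textbf{Step 3: Inseparable elements.} If $x_s$ is central but not rational, we
reduce to a self-adjoint matrix over $\kappa((t))$ whose only eigenvalue $\gamma$
is inseparable. We regard a characteristic polynomial as a function $Q(t,\bx)$ of
two variables and exchange their roles by passing to $Q(t+u,\gamma)$. Translation
in $u$ then identifies the singularity at $x$, in a measure-preserving way, with
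the singularity at a nearby point covered by Step 1. This step is motivated by
the fact that orbital integrals for $\GL_n$ depend only on the spectral curve
\cite{Lau,Yun}.

\subsection{Outlook}
Theorem \ref{thm:A} does not cover bad characteristic, for example symmetric
matrices when $\ell=2$. Gradings with $\ell\mid m$ are treated only in
Theorem \ref{thm:B}(2). We do not consider Archimedean fields or applications to
characters.

\subsection{Structure of the paper}
Notation is collected in \S\ref{sec:conv}, and \S\ref{sec:local} localizes the
problem. Step 1 and the algebraic part of Step 3 are in \S\ref{sec:graded}.
Step 2 occupies \S\ref{sec:nilp}, and Step 3 is completed in \S\ref{sec:insep}.
The three theorems are deduced in \S\ref{sec:main}.

\section{Conventions}\label{sec:conv}
\begin{itemize}
\item $|\cdot|$ is the normalized absolute value of $F$, extended to $\bar F$.
We fix a uniformizer $\varpi$ and write $F^s$ for the separable closure.
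\item Algebraic groups are written in bold, and $H=\bH(F)$. A vector space over
$F$ is also regarded as a variety. Sets of $F$-points carry the analytic topology.
\item $\theta$ is the automorphism of $\bG_{F^s}$ given by a primitive $m$-th
root of unity $\zeta$. It acts on $V$ by $\zeta$.
\item $\fz=V\cap\Lie Z(\bG)$, and $\cN\subset V$ is the set of nilpotent elements.
\item $dx$ and $\vol$ denote Haar measures. A smooth measure is a locally
constant multiple of a Haar measure.
\item We say that a measure lies in $L^q$ if it is absolutely continuous with
density in $L^q$. We then identify it with its density.
\end{itemize}

\section{Locality of the $L^q$ property}\label{sec:local}

Step 3 uses changes of variables that are not analytic. Here we check that they
preserve the $L^q$ property.

\begin{definition}
A continuous map $\phi$ between manifolds over non-Archimedean local fields is
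\emph{$q$-good at $x$} if $\phi_*(1_\Omega\,dx)\in L^q$ for some compact open
neighborhood $\Omega$ of $x$, where we work in charts.
\end{definition}

If $\phi$ is $q$-good at each point of a compact set $K$, then
$\phi_*(1_K\,dx)\in L^q$. So Theorem \ref{thm:A} asserts that $p$ is $q$-good
everywhere if and only if $(C_q)$ holds.

Let $\Phi$ be a map between open subsets of finite-dimensional vector spaces over
a local field $F_0$. We call $\Phi$ a \emph{submersion at $x_0$} if there is a
surjective $F_0$-linear map $\Lambda$ such that
$$\|\Phi(x)-\Phi(x')-\Lambda(x-x')\|=o(\|x-x'\|)\quad\text{as }x,x'\to x_0.$$
If $\Lambda$ is bijective, we call $\Phi$ a \emph{local isomorphism at $x_0$}.

\begin{lemma}\label{lem:local}
$ $
\begin{enumerate}
\item Let $\phi,\phi'$ be continuous and let $\psi\circ\phi=\phi'\circ\Phi$ near
$x_0$, where $\Phi$ is a submersion at $x_0$ and $\psi$ is a local isomorphism at
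$\phi(x_0)$. Then $\Phi$ is open near $x_0$. For all $x$ near $x_0$, the map
$\phi$ is $q$-good at $x$ if and only if $\phi'$ is $q$-good at $\Phi(x)$.
\item $\phi_1\times\phi_2$ is $q$-good at $(x_1,x_2)$ if and only if each
$\phi_i$ is $q$-good at $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $x_0=0$ and $\Phi(0)=0$, and use ultrametric norms. Choose a linear
right inverse $R$ of $\Lambda$ and put $h(x)=x+R(\Phi(x)-\Lambda x)$. Then
$\Phi=\Lambda\circ h$. On a small ball around $0$, the map $h-\mathrm{id}$ has
Lipschitz constant less than $1$. So $h$ is an isometry of this ball into itself,
and it is onto by compactness. It permutes the balls of each radius, hence
preserves Haar measure. The same applies to $\psi$. We may therefore assume that
$\Phi$ and $\psi$ are linear. In that case $\Phi$ sends the Haar measure of a
ball to a multiple of the Haar measure of its open image, and the claim follows.

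(2) A product of two non-zero positive measures lies in $L^q$ exactly when both
factors do.
\end{proof}

\section{Graded Lie algebras and descent}\label{sec:graded}

This section contains the structure theory that we need. A cocharacter $\lambda$
is \emph{associated} to a nilpotent element $e$ if $\lambda(a)e=a^2e$ and
$\lambda$ takes values in the derived group of a Levi subgroup in whose Lie
algebra $e$ is distinguished. Non-zero multiples of $e$ have the same associated
cocharacters. Under (H1) the following facts hold over $\bar F$; see
\cite[\S\S2, 5]{Jan} and \cite{St}.
\begin{enumerate}
\item[(F1)] The scheme-theoretic center of $\bG$ and the scheme-theoretic
centralizers of elements of $\g$ are smooth. The centralizer of a semisimple
element of $\g$ is a Levi subgroup, and it satisfies (H1).
\item[(F2)] Every nilpotent $e$ has an associated cocharacter $\lambda$. The
weights of $\lambda$ on $\ker(\ad e)$ are $\ge0$, and its weights on $\g/[\g,e]$
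are $\le0$. The parabolic subgroup $\mathbf P$ defined by $\lambda$ depends only
on $e$, and $Z_{\bG}(e)\cap R_u\mathbf P$ acts simply transitively on the
cocharacters associated to $e$.
\end{enumerate}
We also use the following form of Luna's theorem, valid in any characteristic
\cite[\S\S6--7]{BR}.
\begin{enumerate}
\item[(F3)] Suppose that $v\in V_{\bar F}$ has a closed separable $\bH$-orbit,
whose tangent space has an $\bH_v$-stable complement $U$. Then
$(v+U)\git\bH_v\to V\git\bH$ is \'etale at the image of $v$.
\end{enumerate}

The first lemma is a graded version of a result of McNinch \cite{McN}, and we
follow his argument.

\begin{lemma}\label{lem:cochar}
Let $e\in\cN$. The tangent space to $\bH e$ at $e$ is $[\g_0,e]$. There is a
cocharacter of $\bH$, defined over $F$, that is associated to $e$. Its weights on
$V/[\g_0,e]$ do not depend on its choice.
\end{lemma}

\begin{proof}
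The group $\bH_e$ is open in $Z_{\bG}(e)^{\mu_m}$, hence smooth. This gives the
first claim. Assume $e\ne0$. By (F2), $\theta$ acts on the set of associated
cocharacters, which is a torsor under a $\theta$-stable unipotent group. As $m$
is invertible, there is a fixed point $\lambda$. It takes values in
$\bH_{\bar F}$.

The stabilizer $\mathbf N\subset\bH$ of the line $Fe$ is thus an extension of
$\mathbb G_m$ by $\bH_e$. So it is smooth and has a maximal torus $\mathbf T$
defined over $F$. Every associated cocharacter of $\bH$ is
$\mathbf N(\bar F)$-conjugate to one of $\mathbf T$. The torus $\mathbf T$ has
only one, since $\mathbf T$ embeds in $\mathbf P/R_u\mathbf P$, where all
associated cocharacters agree. This cocharacter is defined over $F^s$ and is
Galois invariant. Both remaining claims follow.
\end{proof}

The same holds over finite extensions of $F$. Hence $p(z+e)=p(z)$ whenever
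$z\in\fz_{\bar F}$ and $e\in V_{\bar F}$ is nilpotent.

\begin{lemma}\label{lem:levi}
Let $x\in V$, not necessarily split, and let $\bL=Z_{\bG}(x_s)$.
\begin{enumerate}
\item $\bL$ is a $\mu_m$-stable $F$-subgroup, and $(\bL,\bH_L)$ satisfies
\textup{(H1)} and \textup{(H2)}.
\item $p$ is $q$-good at $x$ if and only if the Chevalley map
$p_L:\fl_1\to\fc_L$ is $q$-good at $x$.
\item If $(C_q)$ holds for $\bG$, then it holds for $\bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By uniqueness of the Jordan decomposition, $x_s\in V_{\bar F}$. So $\bL$ is
$\theta$-stable. If $\ell>0$, then $\bL$ is also the centralizer of the rational
element $x^{[\ell^j]}=x_s^{[\ell^j]}$ for large $j$. By (F1) it is defined over
$F$ and satisfies (H1).

The tangent space of the closed set $\bG x_s\cap V$ at a point $y$ lies in
$[\g,y]\cap V=[\g_0,y]$. Hence all $\bH$-orbits in this set are open in it, and
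so they are closed. Moreover, $\bH_L$ is smooth and
$V=\fl_1\oplus[\g_0,x_s]$ over $\bar F$. By (F3), the map
$\psi:\fl_1\git\bH_L\to V\git\bH$ is \'etale at $p_L(x_s)=p_L(x)$. Translating by
$-x_s$ shows that $\fl_1\git\bH_L$ is smooth at $p_L(0)$. Its coordinate ring is
positively graded, so it is polynomial.

(2) The operator $\ad x$ is invertible on $\g/\fl$. So the action map
$H\times\fl_1\to V$ is a submersion at $(1,x)$. Its composition with $p$ is
$(h,y)\mapsto\psi(p_L(y))$. Apply Lemma \ref{lem:local}(1).

(3) Let $y\in\fl_1$ be split. The polynomial
$z\mapsto\det(\ad(y_s+z)\mid\g/\fl)$ on $\fl_1\cap\Lie Z(\bL)$ is non-zero,
because its top-degree part does not vanish at $x_s$. Choose a rational $z$ at
which it does not vanish. Then $Z_{\bG}(y_s+z)=Z_{\bL}(y_s)$. So, on split
elements with semisimple part $y_s$, translation by $z$ carries $d$, $\delta$ and
$\prec$ for $\bL$ to those for $\bG$.
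\end{proof}

For split $x$, the Jacobian of $\psi$ is a non-zero homogeneous polynomial of
degree $D(0)-D(x)$. Thus $D(x)\le D(0)$. Since $2w(x)$ is a non-negative integer,
only finitely many ratios occur in $(C_q)$.

\begin{definition}
A \emph{hermitian algebra of degree $n$} over a field is an algebra with
involution $(\cA,*)$ that becomes one of the following over the separable closure:
\begin{itemize}
\item $\Mat_n\times\Mat_n^{\rm op}$ with the exchange involution;
\item in characteristic $\ne2$, either $\Mat_n$ with an orthogonal involution or
$\Mat_{2n}$ with a symplectic one.
\end{itemize}
On $J=\{X\in\cA\mid X^*=X\}$ let $\Nm$ be the determinant or, in the symplectic
case, the Pfaffian normalized by $\Nm(1)=1$. Put $\chi(X)=\Nm(\bx-X)$.
\end{definition}

The polynomial $\chi(X)$ is monic of degree $n$ and annihilates $X$. We have
$\Nm(g^*Xg)=\Nm(g^*g)\Nm(X)$ for $g\in\cA$. In all cases the center of $\cA$
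contains an element $c$ with $c+c^*=1$.

\begin{lemma}\label{lem:split}
Let $x\in V$ be such that $x_s$ is central but not rational. Then there are a
hermitian algebra of degree $n\ge2$ over a finite separable extension $F'/F$, and
a decomposition $V=J\oplus V'$, with the following properties.
\begin{enumerate}
\item $p=\chi\times p'$, where $p'$ is the quotient map of $V'$.
\item If $(X,v')$ has central semisimple part, then $\chi(X)$ has only one root
in $\bar F$. For $(X,v')=x$, this root is not in $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessarily $\ell>0$. We first decompose $\g$ in the manner of \cite{GP}. Over
$F^s$, write the Lie algebra $\g_{\rm der}$ of the derived group as a sum over
the simple factors, and enlarge each summand $\mathfrak{sl}_N$ with $\ell\mid N$
to $\mathfrak{gl}_N$. An automorphism of $\SL_N$ acts on $\mathfrak{gl}_N$ by
$X\mapsto gXg^{-1}$ if it is inner, and by $X\mapsto-gX^Tg^{-1}$ otherwise. So we
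obtain a graded $\bG$-module $\tilde\g$ over $F$.

By (H1) and (F1), both $\g$ and $\tilde\g$ surject onto $\Lie\bG_{\rm ad}$.
Choose a graded linear map $\pi:\g\to\tilde\g$ that commutes with these
surjections and is the identity on $\g_{\rm der}$. It is $\bG$-equivariant,
because in both modules $gX-X$ lies in $\g_{\rm der}$ and is given by the same
function of $g$ and the image of $X$ in $\Lie\bG_{\rm ad}$. It is onto, because
the kernel of $\tilde\g\to\Lie\bG_{\rm ad}$ lies in $\g_{\rm der}$. Its kernel
$\mathfrak k$ is central and meets $\g_{\rm der}$ trivially. A graded complement
to $\mathfrak k$ that contains $\g_{\rm der}$ is $\bG$-stable. Thus
$\g\cong\mathfrak k\oplus\tilde\g$ as graded $\bG$-modules.

Group the summands of $\tilde\g_{F^s}$ into $\theta$-orbits. Each orbit is
defined over some finite separable $F'/F$, and together with its Galois
conjugates it contributes a Weil restriction to $\tilde\g$. A central semisimple
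part is the unique $\bG$-fixed vector in the Zariski closure of the orbit, so it
can be computed summand by summand. Hence the component of $x_s$ is non-rational
for some $\theta$-orbit, which must consist of $k$ copies of $\mathfrak{gl}_N$
with $\ell\mid N$. Let $J$ be the degree one part of their sum, and let $V'$ be
the rest of $V$. The $F'$-space $J$ contains a $\bG$-fixed vector $z\ne0$.

Projection to one copy identifies $J\otimes_{F'}F^s$ with the
$\zeta^k$-eigenspace of $\theta^k$ on $\Mat_N(F^s)$. Rescale this identification
so that $z$ goes to $1$. On scalar matrices $\theta^k$ acts by $\pm1$. If
$\zeta^k=1$, then $k=m$ and the eigenspace is $\Mat_N$, which we view as the
self-adjoint part of $\Mat_N\times\Mat_N^{\rm op}$. Otherwise $\ell\ne2$, $m=2k$,
and $\theta^k(X)=-X^*$ for an involution $*$ of $\Mat_N$. The eigenspace then
consists of the self-adjoint matrices.

Any element of $\mathrm{Gal}(F^s/F')$ preserves the chosen copy after composition
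with a power of $\theta$. So it acts on the eigenspace as a scalar times a
semilinear automorphism or anti-automorphism of $\Mat_N$. The scalar is $1$,
because $z$ is rational. This action extends to a semilinear automorphism of the
algebra with involution just described. The extension is unique, since the
self-adjoint elements generate that algebra; here we use $\ell\mid N$. Galois
descent gives the hermitian algebra over $F'$, and (2) follows.

The $\theta$-fixed subgroup of the $k$ copies of $\SL_N$ is $\SL_N$,
$\mathrm{SO}_N$ or $\mathrm{Sp}_N$. It is connected, so it lies in $\bH$, and it
acts trivially on all other summands. Its invariants on $J$ are generated by the
coefficients of $\chi$, as one sees by restricting to diagonal matrices. These
coefficients are $\bH$-invariant, since $\bH$ acts by conjugation. This gives (1).
\end{proof}

\section{Self-similarity at nilpotent elements}\label{sec:nilp}

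The numbers $D=D(e)$ and $d=d(e)=D-\dim\fz$ are the same for all $e\in\cN$. Let
$(C_q^{\rm nil})$ be the condition $(C_q)$ with $x$ and $x'$ restricted to $\cN$.
Step 2 is the following statement.

\begin{theorem}\label{thm:nilp}
$ $
\begin{enumerate}
\item If $p$ is $q$-good on $\cN$, then $(C_q^{\rm nil})$ holds.
\item If $(C_q^{\rm nil})$ holds and $p$ is $q$-good outside $\fz+\cN$, then $p$
is $q$-good everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}[Idea of the proof]
We cannot divide by $\fz$, so we keep track of its action. We cut $\fc$ into
balls defined by the spectral radius. Two central translates of such a ball are
equal or disjoint, which lets us compute $L^q$ norms exactly.
\end{proof}

\begin{notation}
$ $
\begin{enumerate}
\item For $a\in F^\times$ and $z\in\fz$, let $[a]$ and $\tau_z$ be the
automorphisms of $\fc$ induced by $x\mapsto ax$ and $x\mapsto x+z$.
\item Fix a closed embedding of $\bG$ in a general linear group. The
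characteristic polynomial of $x\in V_{\bar F}$ depends only on $c=p(x)$. Let
$\|c\|$ be the largest absolute value of its roots.
\item For $j\in\mathbb Z$ put
$$B_j=\{c\in\fc\mid\|c\|\le|\varpi|^{2j}\},\qquad Z_j=\fz\cap p^{-1}(B_j),\qquad
A_j=\bigcup_{z\in\fz}\tau_zB_j.$$
\end{enumerate}
\end{notation}

The map $[a]$ multiplies volumes by $|a|^D$. The map $\tau_z$ preserves them,
since its Jacobian is a unit of $F[\fz\times\fc]$ and so equals $1$. In
particular, goodness is invariant under $H\times\fz$.

The function $\|\cdot\|$ is continuous and homogeneous, and it vanishes only at
$p(0)$. So $B_j$ is compact and open, and $Z_j=\varpi^{2j}Z_0$ is a lattice in
$\fz$. Since $z$ commutes with every $x$, each of the numbers $\|c\|$,
$\|\tau_zc\|$, $\|p(z)\|$ is at most the maximum of the other two. Hence, for
$j\ge k$,
\begin{equation}\label{eq:disjoint}
B_k\cap A_j=\bigsqcup_{z\in Z_k/Z_j}\tau_zB_j,\qquad
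\vol(B_k\cap A_j)=|\varpi|^{2(j-k)d}\vol(B_k).
\end{equation}
It follows that $A_j$ is open and closed. By compactness of the $Z_k$, we have
$\bigcap_jp^{-1}(A_j)=\fz+\cN$.

Fix $e\in\cN$ and a cocharacter $\lambda$ as in Lemma \ref{lem:cochar}. Let
$\mathfrak s$ be a $\lambda$-stable complement to $[\g_0,e]$ in $V$, and let
$S=e+\mathfrak s$. The action $a\cdot s=a^2\lambda(a)^{-1}s$ on $S$ fixes $e$. By
(F2) its weights are positive, and their sum is $2w(e)$. Moreover
$p(a\cdot s)=[a^2]p(s)$. By Lemma \ref{lem:cochar}, this action preserves the
intersection of $S$ with each nilpotent orbit, rational or geometric.

The point $e$ is isolated in $\bH e\cap S$ by transversality, so
$\bH e\cap S=\{e\}$. Also, $HS$ is a neighborhood of $e$. Therefore, for
$e'\in\cN$,
\begin{equation}\label{eq:order}
e\prec e'\iff He'\text{ meets }S\smallsetminus\{e\}.
\end{equation}
In that case $\dim\bH e<\dim\bH e'$. In particular, $\prec$ is transitive.

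Choose a small $\lambda$-graded lattice $\mathfrak s_0\subset\mathfrak s$ and put
$S_0=e+\mathfrak s_0$. Choose a small compact submanifold $U\ni1$ of $H$ whose
tangent space is complementary to $\Lie\bH_e$. Then $U\times S_0\to V$ is an open
embedding whose Jacobian has constant absolute value in a chart. For $i\ge0$, the
compact open sets $\Omega_i=U(\varpi^i\cdot S_0)$ satisfy
\begin{equation}\label{eq:scale}
p_*(1_{\Omega_i}dx)=|\varpi|^{2iw(e)}[\varpi^{2i}]_*\,p_*(1_{\Omega_0}dx).
\end{equation}
Fix $k$ so large that $\Omega_0$ and $\Omega_1$ are invariant under translation
by $Z_k$. Let $R\ni0$ be a set of representatives of $Z_k/Z_{k+1}$. Define
\begin{gather*}
\Omega=\Omega_0\cap p^{-1}(B_k),\qquad
K=\Omega\smallsetminus\big(\Omega_1\cap p^{-1}(A_{k+1})\big),\\
\nu=p_*(1_\Omega\,dx),\qquad\beta=p_*(1_K\,dx),\qquad
\sT f=|\varpi|^{2w(e)}\sum_{z\in R}(\tau_z[\varpi^2])_*f,
\end{gather*}
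where $f$ is a measure on $B_k$. The set $K$ is compact and open.

\begin{lemma}\label{lem:self}
$ $
\begin{enumerate}
\item $\nu=\beta+\sT\nu$.
\item $\sT$ multiplies total mass by $|\varpi|^{2(d-\delta(e))}$ and $L^q$ norms
by $|\varpi|^{2(d/q-\delta(e))}$.
\item $\sT^if$ is supported in $B_k\cap A_{k+i}$. For bounded $f$ and all $j$,
$$\|1_{A_{j+1}}\sT f\|_\infty=|\varpi|^{-2\delta(e)}\|1_{A_j}f\|_\infty.$$
\item If $z+e'\in K$ with $z\in\fz$ and $e'\in\cN$, then $e\prec e'$. Conversely,
if $e\prec e'$, then $He'$ meets $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:disjoint} and the choice of $k$, the set $\Omega\smallsetminus K$ is
the disjoint union of the sets $z+(\Omega_1\cap p^{-1}(B_{k+1}))$ for $z\in R$.
So (1) follows from \eqref{eq:scale}.

The measure $\sT f$ has $|\varpi|^{-2\dim\fz}$ summands, supported in the
disjoint sets $\tau_zB_{k+1}$. The map $\tau_z[\varpi^2]$ takes $A_j$ onto
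$A_{j+1}$, and pushing forward by it multiplies $L^q$ norms by
$|\varpi|^{-2D(1-1/q)}$. This gives (2) and (3).

If $z+e'\in K$, then $z\in Z_k$ and $p(z+e')\in A_{k+1}$. Hence $z+e'$, and with
it $e'$, lies in $\Omega_0\smallsetminus\Omega_1$. Now apply \eqref{eq:order}.
Conversely, a point of $He'\cap S$ other than $e$ can be rescaled into
$S_0\smallsetminus\varpi\cdot S_0$, and it then lies in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
(1) Take $U$ and $S_0$ so small that $\nu\in L^q$. Since $\nu\ge\sT^i\nu$, we have
$$\|1_{A_{k+i}}\nu\|_q\ge|\varpi|^{2i(d/q-\delta(e))}\|\nu\|_q .$$
As $\nu\ne0$, this gives $\delta(e)\le d/q$. If $q<\infty$ and $\delta(e)>0$,
then $d>0$. The left side then tends to $0$ by \eqref{eq:disjoint}, so
$\delta(e)<d/q$.

Now let $q=\infty$, and suppose that $e\prec e'$ and $\delta(e)=\delta(e')=0$. We
may assume $e'\in K$. Construct sets $\Omega_i'$ at $e'$ as above, with
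$\Omega'_0\subset K$. Then $p(\Omega_i')\subset B_{k+i}$ and
$\vol(\Omega'_i)=|\varpi|^{2iD}\vol(\Omega'_0)$. So there is $\varepsilon>0$ with
$\beta(B_j)\ge\varepsilon\vol(B_j)$ for all $j\ge k$. By
Lemma \ref{lem:self}(1),
$$\frac{\nu(B_{j+1})}{\vol(B_{j+1})}
=\frac{\beta(B_{j+1})+|\varpi|^{2D}\nu(B_j)}{\vol(B_{j+1})}
\ge\varepsilon+\frac{\nu(B_j)}{\vol(B_j)}.$$
This contradicts the boundedness of $\nu$.

(2) The geometric zero fiber of $p|_{\fz}$ is a point, so
$D\ge\dim\fc\ge\dim\fz$. If $d=0$, then $p$ is a linear surjection and there is
nothing to prove. Assume $d>0$.

Call $x$ \emph{decaying} if the pushforward $f$ of the Haar measure on some
neighborhood of $x$ is bounded and satisfies
$\sum_{j\ge0}\|1_{A_j}f\|_\infty<\infty$. This property is invariant under
$H\times\fz$. An $\infty$-good point outside $\fz+\cN$ is decaying, because it
has a neighborhood that misses some $p^{-1}(A_j)$.

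We show that $p$ is $q$-good at each $e\in\cN$ by descending induction on
$\dim\bH e$. For $q=\infty$ we prove at the same time:
\begin{itemize}
\item[$(*)$] if $\delta(e)<0$ and $\delta(e')<0$ for all $e'\succ e$, then $e$ is
decaying.
\end{itemize}
By Lemma \ref{lem:self}(4) and induction, $p$ is $q$-good on $K$. So
$\beta\in L^q$. Our assumptions give $\delta(e)<d$, so the mass of $\sT^i\nu$
tends to $0$ and
$$\nu=\sum_{i\ge0}\sT^i\beta.$$
If $\delta(e)<d/q$, this series converges in $L^q$. It remains to treat the case
$q=\infty$, $\delta(e)=0$, and to prove $(*)$.

In both situations every $e'\succ e$ has $\delta(e')<0$. By induction, all points
of $K$ are decaying. So the numbers $b_j=\|1_{A_{k+j}}\beta\|_\infty$ satisfy
$b:=\sum_{j\ge0}b_j<\infty$, and $b_j=b_0$ for $j<0$.

If $\delta(e)=0$, then Lemma \ref{lem:self}(3) bounds $\nu$ on
$A_{k+j}\smallsetminus A_{k+j+1}$ by $\sum_{i=0}^jb_{j-i}\le b$. By
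\eqref{eq:disjoint}, these sets with $j\ge0$ cover $B_k$ up to a null set. So
$\nu$ is bounded. If $\delta(e)<0$, put $\rho=|\varpi|^{-2\delta(e)}<1$. Then
$$\sum_{j\ge0}\|1_{A_{k+j}}\nu\|_\infty\le\sum_{i,j\ge0}\rho^ib_{j-i}
=\sum_{i\ge0}\rho^i(ib_0+b)<\infty,$$
which proves $(*)$.
\end{proof}

\section{Inseparable elements}\label{sec:insep}

Here $F=\kappa((t))$, where $\kappa$ is a finite field of characteristic $\ell$,
and $(\cA,*)$ is a hermitian algebra of degree $n$ over $F$.

\begin{theorem}\label{thm:insep}
Let $X_0\in J$ be such that $\chi(X_0)$ has a single root $\gamma\in\bar F$, and
assume $\gamma\notin F$. Then there is $X_1\in J$ such that $\chi(X_1)$ has at
least two distinct roots, and $\chi$ is $q$-good at $X_0$ if and only if it is
$q$-good at $X_1$.
\end{theorem}

\begin{proof}[Idea of the proof]
The substitution $(t,\bx)\mapsto(t+u,\gamma)$ turns $\bx-X$ into a self-adjoint
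matrix of power series in $u$. As $X$ varies near $X_0$, we obtain all nearby
matrices up to congruence. A small translation of $u$ is a symmetry of this
picture, and a generic one makes the eigenvalue separable.
\end{proof}

The minimal polynomial of $\gamma$ is $P=\bx^h-b$, where $h>1$ is a power of
$\ell$ and $b\notin F^\ell$. Thus $db/dt\ne0$, and $\chi(X_0)=P^k$ with $n=hk$.

\begin{notation}
$ $
\begin{enumerate}
\item $E=F(\gamma)$. For a small $r\in|E^\times|$ with $r<|t|$, let $\cO$ be the
Banach algebra of power series $\sum a_iu^i$ over $E$ with $|a_i|r^i\to0$.
\item $\iota:F\to\cO$ is the isometric ring homomorphism $a(t)\mapsto a(t+u)$.
\item $\Theta:F[\bx]\to\cO$ is the extension of $\iota$ with $\Theta(\bx)=\gamma$.
\item $F_0=F^{\ell^i}$ for some $i$ with $\ell^i\ge k$. For $a\in F_0$ we have
$\iota(a)\equiv a \pmod{u^k}$.
\item $\cA_\cO=\cA\otimes_F\cO$ and $\cJ=J\otimes_F\cO$, where $F$ embeds in
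$\cO$ as constants.
\end{enumerate}
\end{notation}

For small $r$, the series $\Theta(P)=b-\iota(b)=-\frac{db}{dt}u+\cdots$ is $u$
times a unit. So $\Theta$ induces an $F_0$-linear ring isomorphism
\begin{equation}\label{eq:theta}
F[\bx]/P^k\cong\cO/u^k.
\end{equation}

The algebras with involution $\cA\otimes_{F,\iota}\cO$ and $\cA_\cO$ agree modulo
$u$. The scheme of isomorphisms between them is smooth, being a torsor under the
smooth group $\mathrm{Aut}(\cA,*)$. The local ring of convergent power series is
henselian. Hence the two algebras are isomorphic for small $r$, which we now fix.
This gives a bounded $\iota$-semilinear ring homomorphism $j:\cA\to\cA_\cO$ that
commutes with $*$. The set $j(J)$ generates the $\cO$-module $\cJ$, and
\begin{equation}\label{eq:norm}
\Nm(\gamma-j(X))=\Theta(\chi(X))\qquad(X\in J).
\end{equation}
Put $M_0=\gamma-j(X_0)$. Then $\Nm(M_0)=\epsilon u^k$ with $\epsilon\in\cO^\times$.

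\begin{lemma}\label{lem:versal}
The $\cO$-submodule $\cT=\{a^*M_0+M_0a\mid a\in\cA_\cO\}$ of $\cJ$ contains
$u^k\cJ$, and $j(J)+\cT=\cJ$.
\end{lemma}

\begin{proof}
Let $c\in\cA$ be central with $c+c^*=1$. By the Cayley--Hamilton theorem there is
a polynomial $M^\sharp$ in $M_0$ with $M_0M^\sharp=u^k$. For $B\in\cJ$, the
element $a=j(c)M^\sharp B$ gives $a^*M_0+M_0a=u^kB$.

For $X\in J$, the element $a=j(cX)$ gives
$$a^*M_0+M_0a=\gamma j(X)-j(c^*XX_0+cX_0X),$$
and $c^*XX_0+cX_0X\in J$. Hence $j(J)+\cT$ is stable under multiplication by
$\gamma$. It is also stable under $\iota(F)$, and it contains $u^k\cJ$. By
\eqref{eq:theta} it is an $\cO$-submodule, so it equals $\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insep}]
\emph{The target.} Consider the map $(v,Q)\mapsto vQ$, where $v\in\cO$ and
$Q\in E[u]$ is monic of degree $k$. Its differential at $(\epsilon,u^k)$ is
invertible. By the inverse function theorem for Banach spaces, each $f\in\cO$
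near $\epsilon u^k$ is a unit times a monic polynomial $W(f)$ near $u^k$. The map
$W$ is analytic, with differential $f\mapsto\epsilon^{-1}f\bmod u^k$. The roots
of $W(f)$ are the zeros of $f$ in the disc $|u|\le r$, with multiplicity. By
\eqref{eq:theta}, the map $\psi=W\circ\Theta$ on monic polynomials of degree $n$
is a local isomorphism at $P^k$ over $F_0$, in the sense of \S\ref{sec:local}.

\emph{The source.} Choose an $E$-linear complement $J'$ to $\cT$ in $\cJ$. It is
finite-dimensional. Let $\pr:\cJ\to J'$ be the projection along $\cT$. The map
$$\cA_\cO\times J'\to\cJ,\qquad(a,Y)\mapsto(1+a)^*(M_0+Y)(1+a)$$
has surjective differential at $(0,0)$. This differential has a bounded right
inverse, because the proof of Lemma \ref{lem:versal} gives one on the closed
subspace $u^k\cJ$, which has finite codimension. So the map has an analytic
section $M\mapsto(a(M),y(M))$ near $M_0$ that vanishes at $M_0$. The differential
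of $y$ at $M_0$ is $\pr$.

For small $Y\in J'$ put $\chi'(Y)=W(\Nm(M_0+Y))$. Since $\Nm(M)$ and
$\Nm(M_0+y(M))$ differ by a unit,
\begin{equation}\label{eq:factor}
W(\Nm(M))=\chi'(y(M))\qquad\text{for $M$ near $M_0$}.
\end{equation}
Let $\Phi(X)=y(\gamma-j(X))$. By Lemma \ref{lem:versal}, the map $-\pr\circ j$ on
$J$ is $F_0$-linear and surjective. As $j$ is additive and bounded, $\Phi$ is a
submersion at $X_0$ over $F_0$. By \eqref{eq:norm} and \eqref{eq:factor},
\begin{equation}\label{eq:square1}
\psi\circ\chi=\chi'\circ\Phi.
\end{equation}

\emph{The translation.} For small $z\in E$, let $s_z$ be the substitution
$u\mapsto u-z$. It acts by $E$-linear isometries on $\cO$ and $\cJ$, and it
commutes with $\Nm$ and $W$. For each $M$ we have $s_zM\to M$ as $z\to0$. Put
$\Phi_z(Y)=y(s_z(M_0+Y))$ for small $Y\in J'$. As $z\to0$, the point $\Phi_z(0)$
tends to $0$ and the differential of $\Phi_z$ at $0$ tends to the identity. By
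\eqref{eq:factor},
\begin{equation}\label{eq:square2}
s_z\circ\chi'=\chi'\circ\Phi_z.
\end{equation}
Take a small $z\notin E^\ell$, and take $X_1$ near $X_0$ with
$\Phi(X_1)=\Phi_z(0)$. Apply Lemma \ref{lem:local}(1) to \eqref{eq:square1}, then
to \eqref{eq:square2}, and then to \eqref{eq:square1} again. We find that
goodness of $\chi$ at $X_0$, of $\chi'$ at $0$, of $\chi'$ at $\Phi_z(0)$, and of
$\chi$ at $X_1$ are all equivalent.

\emph{The roots of $\chi(X_1)$.} We have $\psi(\chi(X_1))=(u-z)^k$, so
$\Theta(\chi(X_1))$ vanishes at $u=z$. This means that $\gamma$ is a root of the
image of $\chi(X_1)$ under the embedding $\iota_z:F\to E$, $a(t)\mapsto a(t+z)$.

A finite extension of $\kappa((s))$ is inseparable exactly when $s$ is an
$\ell$-th power in it. Thus $t\in E^\ell$. So $t+z\notin E^\ell$, and $E$ is
separable over $\iota_z(F)=\kappa((t+z))$. Therefore $\chi(X_1)$ has a separable
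irreducible factor. This factor is not linear, because monic polynomials near
$P^k$ have no root in $F$. So it has two distinct roots.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:A}}\label{ssec:A}
Suppose that $p$ is $q$-good everywhere. Let $x$ be split and let
$\bL=Z_{\bG}(x_s)$. By Lemma \ref{lem:levi}(2), the map $p_L$ is $q$-good at
$x_s+e$ for every nilpotent $e\in\fl_1$. Translating by $-x_s$, we see that it is
$q$-good at $e$. By Theorem \ref{thm:nilp}(1), the condition $(C_q^{\rm nil})$
holds for $\bL$. As $x$ varies, these conditions make up $(C_q)$.

Conversely, assume $(C_q)$. We use induction on $\dim\bG$. If $x_s$ is not
central, then $p$ is $q$-good at $x$ by Lemma \ref{lem:levi} and the induction
hypothesis.

Suppose that $x_s$ is central but not rational. Write $x=(X_0,v')$ as in
Lemma \ref{lem:split}, and let $X_1$ be given by Theorem \ref{thm:insep} over
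$F'$. The semisimple part of $(X_1,v')$ is not central, so $p=\chi\times p'$ is
$q$-good there. By Lemma \ref{lem:local}(2) and the choice of $X_1$, it is
$q$-good at $x$.

Thus $p$ is $q$-good outside $\fz+\cN$, and Theorem \ref{thm:nilp}(2) finishes
the proof. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{ssec:B}
The numbers $d$ and $\delta$ can be computed over $\bar F$, and they are additive
in products.

(1) Under (H1), the algebra $F[\g]^{\bG}$ is polynomial, with the same degrees as
in characteristic zero; see \cite{Dem} and \cite[\S7]{Jan}. Applying this to
$\bL$ gives $2D(x)=\dim\fl+\operatorname{rk}\bL$. Let $l_i=l_{-i}$ be the
dimension of the weight $i$ subspace of $\fl$, and let $\fl^e$ be the centralizer
of $e$ in $\fl$. By (F2),
$$2w(x)=\sum_{i\ge0}(i+2)(l_i-l_{i+2})=\dim\fl+\dim\fl^e .$$
So $2\delta(x)=\operatorname{rk}\bL-\dim\fl^e\le0$. Equality holds only if the
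orbit of $e$ has the largest possible dimension, and then there is no
$x'\succ x$. Thus $(C_\infty)$ holds.

(2) The statement for $m+1$ factors implies the one for $m$ factors: take
$A_{m+1}$ near the $n\times n$ identity matrix and use Lemma \ref{lem:local}(1).
So we may assume that $m$ is invertible in $F$.

Take $\bG=\GL(\bigoplus_{j\in\mathbb Z/m}F^{n_j})$ with its natural grading, and
$\bH=\prod\GL_{n_j}$. The invariants are generated by the coefficients of
$\det(\bx-A_m\cdots A_1)$ \cite{Don}. So our map is $p$, and
$D(0)=mn(n+1)/2$. The automorphism $\theta$ permutes freely the eigenspaces of
$x_s$ with non-zero eigenvalue. Hence, over $\bar F$, the pair $(\bH_L,\fl_1)$ is
a product of a pair of the present kind and adjoint representations of general
linear groups. By the computation in (1), it is enough to prove that
$w(e)\ge mn(n+1)/2$ for nilpotent $e$.

Decompose $e$ into graded Jordan blocks
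$v_a\mapsto v_{a+1}\mapsto\dots\mapsto v_b\mapsto0$, where $v_j$ has degree
$j\bmod m$ and $\lambda$-weight $2j-a-b$. To each block attach the integer
interval $[a,b]$ and all its translates by $m\mathbb Z$. The resulting family of
intervals covers every integer at least $n$ times. Call a pair $I=[a,b]$,
$I'=[a',b']$ \emph{linked} if $a<a'\le b+1\le b'$.

The space $V/[\g_0,e]$ is dual to the centralizer of $e$ in $\g_{-1}$. This
centralizer has a basis consisting of the maps $v'_j\mapsto v_{j-1}$, one for
each linked pair up to simultaneous translation. Such a map has weight
$a'+b'-a-b-2$. So it contributes $\md I'-\md I$ to $w(e)$, where $\md$ denotes
the midpoint. Thus
$$w(e)=\int_0^mN(s)\,ds,\qquad
N(s)=\#\{\text{linked pairs with }\md I<s<\md I'\}.$$

Fix $s\notin\frac12\mathbb Z$. Call an interval \emph{left} if its midpoint is
less than $s$, and \emph{right} otherwise. Let $\Lambda$ be a segment of integers
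that extends far on both sides of $s$. In a minimal cover of $\Lambda$, ordered
by left endpoints, consecutive intervals are linked. So every cover of $\Lambda$
contains a pair counted by $N(s)$.

Our family contains $n$ disjoint covers $C_1,\dots,C_n$ of $\Lambda$. To build
them, move through $\Lambda$ from left to right. Whenever some $C_i$ misses the
current point, add to it an unused interval that contains this point. Such an
interval exists, since fewer than $n$ used intervals contain the point.

Make each $C_i$ minimal, and let $r_i$ be the largest point of its left
intervals. If $r_i\ge r_j$, then the left intervals of $C_i$ and the right
intervals of $C_j$ together cover $\Lambda$. So each unordered pair $\{i,j\}$,
with $i=j$ allowed, yields a different pair counted by $N(s)$. Hence
$N(s)\ge n(n+1)/2$. \qed

\subsection{Proof of Theorem \ref{thm:C}}\label{ssec:C}
Take $\bG=\GL_n$, $\theta(g)=(g^T)^{-1}$ and $\bH=\mathrm O_n$. Put
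$a_n=(n-1)(n+2)$ and $g_n=\binom n2-\sigma_n$, so that $q_n=a_n/g_n$ and
$g_1=g_2=0$. For nilpotent $e$ we have $2D(e)=n(n+1)$ and $2d(e)=a_n$.

\emph{The value of $\delta$.} Over $\bar F$, decompose $e$ into mutually
orthogonal Jordan blocks of sizes $k_1\ge k_2\ge\cdots$. The space $V/[\g_0,e]$
is dual to the space of symmetric matrices that commute with $e$. The latter is
the sum, over $i\le j$, of the spaces of maps from block $i$ to block $j$ that
commute with $e$. The weights on this summand are $k_i+k_j-2r$ for
$1\le r\le k_j$, so it contributes $k_j(k_i+1)$ to $2w(e)$. Therefore
$$2\delta(e)=\sum_{i<j}(k_ik_j-k_j)=\binom n2-\sum_{(a,b)}(a+b),$$
where $(a,b)$ runs over the cells of the Young diagram, with rows and columns
numbered from $0$. The last sum is at least $\sigma_n$, so $2\delta(e)\le g_n$.
Equality holds if the diagonals $a+b=\mathrm{const}$ are filled in order. If we
start each diagonal in the first column, the resulting partition has a part equal
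to $1$.

\emph{Rationality.} This partition occurs over $F$. Indeed, a Jordan block is
self-adjoint for $c$ times the antidiagonal form, for any $c\in F^\times$. That
form is hyperbolic for a block of even size, and it is hyperbolic plus
$\langle c\rangle$ for a block of odd size. In odd residue characteristic, the
anisotropic kernel of the sum of $n$ squares has dimension at most $2$. The
number of odd parts is positive and has the parity of $n$, so it is at least this
dimension. Hence some $e\in\cN$ has $d(e)/\delta(e)=q_n$.

\emph{Monotonicity.} Let $n\ge3$ and $s=\sigma_{n+1}-\sigma_n$. Then $s\ge2$ and
$s(s+1)/2\le n$, so
$$\sigma_n=ns-\tfrac16s(s+1)(s+2)\ge\tfrac23n(s-1).$$
Since $a_{n+1}-a_n=2n+2$ and $g_{n+1}-g_n=n-s$, we get
\begin{align*}
a_ng_{n+1}-a_{n+1}g_n&=2(n+1)\sigma_n-(s-1)a_n-2(n-1)\\
&\ge\tfrac13(s-1)(n^2+n+6)-2(n-1)>0.
\end{align*}
Thus $q_n$ is decreasing. Its limit is $2$, because $\sigma_n=O(n^{3/2})$.

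\emph{Conclusion.} Let $x$ be split, and let $n_1,n_2,\dots$ be the
multiplicities of the eigenvalues of $x_s$. Over $\bar F$, the pair
$(\bH_L,\fl_1)$ is the product of the groups $\mathrm O_{n_i}$ acting on
symmetric matrices. Hence
$$2\delta(x)\le\sum_ig_{n_i}\le\sum_i\frac{a_{n_i}}{q_n}=\frac{2d(x)}{q_n}.$$
So the smallest ratio in Theorem \ref{thm:A} is $q_n$. \qed

\begin{thebibliography}{AAGKS2}

\bibitem[AA]{AA} A. Aizenbud, N. Avni, \emph{Representation growth and rational
singularities of the moduli space of local systems}, Invent. Math. 204 (2016).

\bibitem[AAGKS1]{AAGKS1} A. Aizenbud, N. Avni, D. Gourevitch, D. Kazhdan,
E. Sayag, \emph{A proof of Harish-Chandra's integrability theorem for cuspidal
representations of $\GL_n(\mathbb F_\ell((t)))$}, arXiv:2606.14279.

\bibitem[AAGKS2]{AAGKS2} A. Aizenbud, N. Avni, D. Gourevitch, D. Kazhdan,
E. Sayag, \emph{Push forwards of smooth measures on the unitary group in odd
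characteristic under the Chevalley map are almost bounded}, arXiv:2610.41630.

\bibitem[AGKS]{AGKS} A. Aizenbud, D. Gourevitch, D. Kazhdan, E. Sayag, \emph{The
jet schemes of the nilpotent cone of $\mathfrak{gl}_n$ over $\mathbb F_\ell$ and
analytic properties of the Chevalley map}, arXiv:2602.16384.

\bibitem[BR]{BR} P. Bardsley, R. W. Richardson, \emph{\'Etale slices for
algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc.
51 (1985).

\bibitem[Dem]{Dem} M. Demazure, \emph{Invariants sym\'etriques entiers des
groupes de Weyl et torsion}, Invent. Math. 21 (1973).

\bibitem[Don]{Don} S. Donkin, \emph{Polynomial invariants of representations of
quivers}, Comment. Math. Helv. 69 (1994).

\bibitem[GHS]{GHS} I. Glazer, Y. I. Hendel, S. Sodin, \emph{Integrability of
pushforward measures by analytic maps}, arXiv:2202.12446.

\bibitem[GP]{GP} I. Gordon, A. Premet, \emph{Block representation type of reduced
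enveloping algebras}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[HC]{HC} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic
groups} (notes by G. van Dijk), Lecture Notes in Math. 162, Springer, 1970.

\bibitem[Jan]{Jan} J. C. Jantzen, \emph{Nilpotent orbits in representation
theory}, in: Lie Theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem[Lau]{Lau} G. Laumon, \emph{Fibres de Springer et jacobiennes
compactifi\'ees}, in: Algebraic Geometry and Number Theory, Progr. Math. 253,
Birkh\"auser, 2006.

\bibitem[Lev]{Lev} P. Levy, \emph{Vinberg's $\theta$-groups in positive
characteristic and Kostant--Weierstrass slices}, Transform. Groups 14 (2009).

\bibitem[McN]{McN} G. McNinch, \emph{Nilpotent orbits over ground fields of good
characteristic}, Math. Ann. 329 (2004).

\bibitem[Sek]{Sek} J. Sekiguchi, \emph{Invariant spherical hyperfunctions on the
tangent space of a symmetric space}, Adv. Stud. Pure Math. 6 (1985).

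\bibitem[St]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15
(1975).

\bibitem[Vin]{Vin} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra},
Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

\bibitem[Yun]{Yun} Z. Yun, \emph{Orbital integrals and Dedekind zeta functions},
in: The Legacy of Srinivasa Ramanujan, Ramanujan Math. Soc., 2013.

\end{thebibliography}
\end{document}
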